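\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\dW}{d_{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ii}{\mathrm{I}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Heat kernel of the massive Arratia flow]{Heat kernel bounds and Varadhan's formula\\ for the modified massive Arratia flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

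\begin{abstract}
Konarovskyi and von Renesse obtained a Varadhan formula for the modified massive Arratia flow, for the uniform initial distribution and a class of convex target sets. We prove the formula for every Borel set of the quadratic Wasserstein space, with the essential distance in the exponent, and for every initial distribution with $\int\sqrt{F(1-F)}\,dx<\infty$. This condition is sharp: without it the flow leaves the Wasserstein space instantly. The result follows from two-sided Gaussian bounds for the transition density. For the uniform start we show that the next term in the logarithmic asymptotics has exact order $t^{-1/3}$. Finally, the sample path large deviation principle holds for the $p$-Wasserstein metric when $p<2$, and fails for $p=2$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Motivation}
Varadhan's formula \cite{V} recovers a Riemannian distance from the heat kernel, through $t\ln p_t(x,y)\to-d^2(x,y)/2$. Since the work of von Renesse and Sturm \cite{RS}, formulas of this type have been used to test whether a measure valued diffusion is adapted to the quadratic Wasserstein distance $\dW$.

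An explicit diffusion of this kind is the modified massive Arratia flow $(\mu_t)$ of \cite{K17a}. It describes Brownian particles which merge when they meet and whose diffusivity is the reciprocal of their mass. Konarovskyi and von Renesse \cite[Theorem 1.3]{KR} showed that, when $\mu_0$ is the Lebesgue measure $\lambda$ on $(0,1)$,
\begin{equation}\label{old}
\lim_{t\to0}t\ln\p\{\mu_t\in A\}=-\tfrac12\dW^2(\lambda,A)
\end{equation}
for suitable sets $A$. Their proof treats closed convex sets with interior in a weighted space $L_2(\rho)$ of quantile functions, whose topology is strictly weaker than that of $\dW$. It does not reach Wasserstein balls or their complements.

Konarovskyi \cite{K17b} constructed the flow from any $\mu_0$ with a finite moment of some order larger than two, and conjectured in the introduction of that paper that \eqref{old} extends to all such $\mu_0$. Large deviations for finitely many particles are treated in \cite{K14}. For a different, reversible, dynamics, \cite{KR2} derives a Varadhan formula from the Dirichlet form theory of \cite{AH}; there the starting point is averaged over a set of positive measure.

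Here we remove the restrictions on $A$, find the exact range of $\mu_0$, and prove the formula at the level of the heat kernel itself.

\subsection{Modified massive Arratia flow}
Let $L_p=L_p((0,1),\lambda)$, let $L_p^\uparrow$ be the cone of non-decreasing elements, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L_2$. The map $f\mapsto f_\#\lambda$ is an isometry from $L_p^\uparrow$ onto the $p$-Wasserstein space $\Pp_p(\R)$, and we use it to identify the two spaces. Let $\pr_f$ be the orthogonal projection onto the $\sigma(f)$-measurable functions.

Fix $\mu_0\in\Pp_2(\R)$, with quantile function $g\in L_2^\uparrow$ and distribution function $F$. A \emph{flow starting at $g$} is a continuous $L_1^\uparrow$-valued process $y(t)$, $t\ge0$, with $y(0)=g$, such that for every $h\in L_\infty$ the process $(y(t),h)$ is a martingale in the filtration $(\F_t)$ of $y$ and
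\begin{equation}\label{mp}
[(y(\cdot),h)]_t=\int_0^t\|\pr_{y(s)}h\|^2ds .
\end{equation}
We put $\mu_t=y(t)_\#\lambda$. The processes of \cite{KR} and \cite{K17b} have these properties; see \cite[Lemma 3.1]{KR}. (They are defined on $[0,T]$ and can be continued after $T$ as finite particle systems.) Uniqueness in law is an open problem which we do not address. All statements below hold for every flow.

For $f\in L_1^\uparrow$ let $\gamma_f$ be its Stieltjes measure on $(0,1)$, let $S(f)$ be the support of $\gamma_f$, and let $N(f)=1+\#S(f)$ be the number of values of $f$. We abbreviate $\gamma_t=\gamma_{y(t)}$, $S_t=S(y(t))$ and $N_t=N(y(t))$.

\subsection{Main results}
\subsubsection{Admissible initial distributions}
Set $\theta(u)=u(1-u)$ and
\[
J=\int_\R\sqrt{F(1-F)}\,dx=\int_0^1\sqrt{\theta}\,d\gamma_0 .
\]
This functional is known from the theory of empirical measures \cite{BGM,BL}. It is finite if $\mu_0$ has a moment of order larger than two. For a tail $1-F(x)\sim x^{-2}(\ln x)^{-a}$, the second moment requires $a>1$, while $J<\infty$ requires $a>2$.

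\begin{thm}\label{t:state}
A flow exists for every $\mu_0\in\Pp_2(\R)$.
\begin{enumerate}
\item[(i)] If $J<\infty$, then $(\mu_t)$ is a continuous process in $(\Pp_2(\R),\dW)$, and $\E N_t\le1+J/\sqrt t$.
\item[(ii)] If $J=\infty$, then for every $t>0$, almost surely $N_t=\infty$ and $\mu_t\notin\Pp_2(\R)$.
\end{enumerate}
\end{thm}

So no Varadhan formula on $\Pp_2(\R)$ is possible when $J=\infty$.

\subsubsection{Varadhan formula for arbitrary sets}
For $n\ge1$ let $Q_{n-1}=\{q:\ 0=q_0<q_1<\dots<q_{n-1}<q_n=1\}$. We also regard $q$ as the set $\{q_1,\dots,q_{n-1}\}$. Let $H_q\subset L_2$ be the space of functions constant on each \emph{block} $(q_{j-1},q_j)$, and let $dx$ be the volume of this $n$-dimensional Euclidean space. The cone $H_q^+$ consists of those $x\in H_q$ whose values satisfy $x_1<\dots<x_n$. For such $x$ put
\[
m_j=q_j-q_{j-1},\qquad \Delta_i=x_{i+1}-x_i,\qquad \ell_i=\frac{m_im_{i+1}}{m_i+m_{i+1}} .
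\]
The corresponding measure is $\nu=\sum_jm_j\delta_{x_j}$. Our reference measure is
\[
\Xi(A)=\sum_{n\ge1}\int_{Q_{n-1}}\gamma_0^{\otimes(n-1)}(dq)\int_{A\cap H_q^+}dx .
\]
It is $\sigma$-finite and, up to a positive density, is the measure introduced in \cite{KR2}. For $\mu_0=\lambda$ it is equivalent to Lebesgue measure on the masses and positions of finitely many atoms.

\begin{thm}\label{t:var}
If $J<\infty$, then for every Borel set $A\subset\Pp_2(\R)$
\[
\lim_{t\to0}t\ln\p\{\mu_t\in A\}=-\frac12\essinf_{\nu\in A}\dW^2(\mu_0,\nu),
\]
where the essential infimum refers to $\Xi$ and equals $+\infty$ if $\Xi(A)=0$.
\end{thm}

Let $\Pp_2^{\mu_0}=\{f\in L_2^\uparrow:S(f)\subset S(g)\}$. These are the measures reached from $\mu_0$ by a monotone transport that splits no atom. If $\mu_0$ has no atoms, then $\Pp_2^{\mu_0}=\Pp_2(\R)$.

\begin{cor}\label{c:open}
Let $J<\infty$, and let $A$ be a Borel set such that $A'=A\cap\Pp_2^{\mu_0}$ lies in the closure of its interior in $(\Pp_2^{\mu_0},\dW)$. Then $t\ln\p\{\mu_t\in A\}\to-\frac12\dW^2(\mu_0,A')$. In particular, if $\mu_0$ has no atoms, then \eqref{old} holds with $\mu_0$ in place of $\lambda$ for every $\dW$-open set.
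\end{cor}

This settles the conjecture of \cite{K17b}. The passage from $A$ to $A'$ is unavoidable, since a Dirac mass remains a Dirac mass.

\begin{rmk}
Let $\mu_0=\lambda$, and let $C\subset L_2(\rho)$ be convex with a non-decreasing interior point, which we may take bounded. Moving a point of $C\cap L_2^\uparrow$ slightly towards it gives an interior point, so Corollary \ref{c:open} applies to $C\cap L_2^\uparrow$. Interior points relative to the cone are not enough. If $B$ is a closed ball of $L_2^\uparrow$ not containing $\id$, then the convex hull of $B\cup\{\id\}$ has distance zero from $\id$, but all its step functions lie in $B$. Hence the essential infimum is needed even for convex sets.
\end{rmk}

\subsubsection{Heat kernel bounds}
Call $\mu_0$ \emph{regular} if $g$ is bi-Lipschitz, as it is for $\mu_0=\lambda$. Set $\alpha=1/3$ if $\mu_0$ is regular, and $\alpha=3/4$ otherwise. Constants $c,C>0$ depend only on $\mu_0$ and may change from line to line.

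\begin{thm}\label{t:kernel}
Let $J<\infty$. There is a measurable function $\vartheta>0$ with the following property. For every $t\in(0,1]$ the law of $\mu_t$ has a density $p_t$ with respect to $\Xi$, and for $\Xi$-a.e.\ $\nu=\sum_{j=1}^nm_j\delta_{x_j}$
\begin{equation}\label{two}
\vartheta(\nu)\,e^{-Ct^{-\alpha}}\ \le\ p_t(\nu)\,e^{\dW^2(\mu_0,\nu)/2t}\ \le\ (2\pi t)^{-n/2}\prod_{i=1}^{n-1}\frac{2\ell_i\Delta_i}{t}.
\end{equation}
Moreover, for all $r\ge0$,
\begin{equation}\label{tail}
\p\{\dW(\mu_0,\mu_t)\ge r\}\le\exp\Big\{-\frac{r^2}{2t}+C(1+r^2)t^{-\alpha}\Big\}.
\end{equation}
\end{thm}

Truncating $p_t$ at these bounds, which changes it on a null set, gives versions with $t\ln p_t(\nu)\to-\frac12\dW^2(\mu_0,\nu)$. We do not claim that the exponent $3/4$ is optimal. The exponent $1/3$ is optimal in both \eqref{two} and \eqref{tail}.

\begin{thm}\label{t:sharp}
Let $\mu_0$ be regular. The densities can be chosen so that for $\Xi$-a.e.\ $\nu$ and all $t\le t_0(\nu)$
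\[
-Ct^{-1/3}\le\ln p_t(\nu)+\frac{\dW^2(\mu_0,\nu)}{2t}\le-ct^{-1/3}.
\]
For every $r>0$ and all $t\le t_0(r)$,
\[
ct^{-1/3}\le\ln\p\{\dW(\mu_0,\mu_t)\ge r\}+\frac{r^2}{2t}\le C(1+r^2)t^{-1/3}.
\]
\end{thm}

\subsubsection{Large deviation principle}
Let $y^\eps(t)=y(\eps t)$, $t\in[0,T]$. Put $\Ii(\varphi)=\frac12\int_0^T\|\dot\varphi(t)\|^2dt$ if $\varphi$ is an absolutely continuous path in $\Pp_2^{\mu_0}\subset L_2$ with $\varphi(0)=g$, and $\Ii(\varphi)=\infty$ otherwise.

\begin{thm}\label{t:ldp}
For every $\mu_0\in\Pp_2(\R)$ and $1\le p<2$, the family $\{y^\eps\}$ satisfies the large deviation principle in $C([0,T],L_p^\uparrow)$, with speed $1/\eps$ and good rate function $\Ii$. For $\mu_0=\lambda$ and $p=2$, the upper bound with rate function $\Ii$ fails for some closed set.
\end{thm}

A monotone function satisfies $|f|\le\|f\|_{L_p}\theta^{-1/p}$. Hence $L_p^\uparrow$ embeds continuously in $L_2(\theta^\beta du)$ when $\beta>2/p-1$. So \cite[Theorem 1.4]{KR}, which concerns $\mu_0=\lambda$ and $\beta>1$, holds for all $\mu_0\in\Pp_2(\R)$ and all $\beta>0$, but not for $\beta=0$.

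\medskip
\emph{The paper is organized as follows.} Section \ref{s:con} proves Theorem \ref{t:state}. Section \ref{s:fin} gives an exact formula for the density of a finite system. Section \ref{s:short} deduces Theorems \ref{t:var}, \ref{t:kernel} and \ref{t:sharp} from it, and Section \ref{s:ldp} proves Theorem \ref{t:ldp}. The two main tools are Doob's time change for the Brownian bridge and the negative correlation of the gaps between particles. For the ordinary Arratia flow, bridges are used to represent point densities in \cite{DV}, and negative correlation is used to bound them in \cite{MRTZ}.

\section{Construction and state space of the flow}\label{s:con}

\subsection{Gap measures}
We call the components of $(0,1)\setminus S(f)$ the \emph{clusters} of $f$. The operator $\pr_f$ replaces a function by its mean on each cluster and leaves it unchanged a.e.\ on $S(f)$. Its rank is $N(f)$. Let $\mathcal T$ be the set of non-negative Lipschitz functions with compact support in $(0,1)$. For $\psi\in\mathcal T$,
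\[
\gamma_t(\psi):=\int\psi\,d\gamma_t=-(y(t),\psi')
\]
is a non-negative continuous martingale, so it is absorbed at zero. Taking tent functions with rational endpoints, we see that almost surely
\begin{equation}\label{coal}
S_t\subset S_s\quad\text{for all }s\le t .
\end{equation}
This argument does not use \eqref{mp}.

\begin{lem}\label{l:gap}
Let $\psi,\chi\in\mathcal T$.
\begin{enumerate}
\item[(a)] $\psi(u)^2/\theta(u)\le\frac{d}{dt}[\gamma(\psi)]_t\le\|\psi'\|^2$ for every $u\in S_t$.
\item[(b)] If $\psi\chi=0$, then $[\gamma(\psi),\gamma(\chi)]_t$ is non-increasing.
\item[(c)] $\E\gamma_t^{\otimes k}\le\gamma_0^{\otimes k}$ as measures on $Q_k$. If $B\subset Q_k$ is relatively compact and Borel, then $\E\gamma_t^{\otimes k}(B)\to\gamma_0^{\otimes k}(B)$ as $t\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $u\in S_t$ the function $h=\I_{(0,u)}-u$ is fixed by $\pr_{y(t)}$. It satisfies $\|h\|^2=\theta(u)$ and $(\psi',h)=\psi(u)$. Apply the Cauchy--Schwarz inequality. The upper bound holds because $\pr_{y(t)}$ is a projection.

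(b) The derivative of the bracket is $(\pr_{y(t)}\psi',\pr_{y(t)}\chi')$. The set $S_t$ contributes nothing to this integral, because $\psi'\chi'=0$ a.e. A cluster $(a,b)$ contributes
\[
\frac{(\psi(b)-\psi(a))(\chi(b)-\chi(a))}{b-a}=-\frac{\psi(a)\chi(b)+\psi(b)\chi(a)}{b-a}\le0 .
\]

(c) By (b) and It\^o's formula, $\prod_i\gamma_t(\psi_i)$ is a supermartingale when the $\psi_i$ have disjoint supports. Monotone limits give the inequality for boxes with closure in $Q_k$, and hence for all Borel sets. Since $\gamma_t\to\gamma_0$ vaguely, Fatou's lemma shows that the non-negative measure $\gamma_0^{\otimes k}-\E\gamma_t^{\otimes k}$ tends to zero vaguely on $Q_k$. So its mass on each compact set tends to zero.
\end{proof}

\subsection{Finite systems and their limit points}
If $g$ is a step function, the flow exists and is unique in law \cite[Section 3]{K17b}. It is a standard Brownian motion in $H_{S(g)}$ until two neighbouring values meet, and then it continues in the same way in the smaller space. We call it the \emph{finite system}. If $y$ is any flow and $N_s<\infty$ a.s., then, given $\F_s$, the process $y(s+\cdot)$ is the finite system starting at $y(s)$ (ibid.).

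The next proof follows the approximation scheme of \cite{KR,K17b}. Identifying the bracket through the behaviour of closed gaps is in the spirit of \cite{K23}.

\begin{proof}[Proof of existence in Theorem \ref{t:state}]
Let $y_k$ be finite systems starting at step functions $g_k\to g$ in $L_2$. By Lemma \ref{l:comp} below and Skorokhod's theorem, we may assume that along a subsequence $y_k\to y$ a.s.\ in $C([0,\infty),L_1^\uparrow)$.

Let $h\in L_\infty$. The brackets of $(y_k,h)$ have rate at most $\|h\|^2$, so all moments are bounded uniformly in $k$. Hence $M_t=(y(t)-g,h)$ is a martingale, \eqref{coal} holds, and
\begin{equation}\label{sub}
\E\big[(y(t)-y(s),h)^2\,\big|\,\F_s\big]\le(t-s)\|h\|^2 .
\end{equation}
The function
\[
f\mapsto\|\pr_fh\|^2=\sup_{\phi\in C_b(\R)}\big\{2(h,\phi\circ f)-\|\phi\circ f\|^2\big\}
\]
is lower semicontinuous on $L_1^\uparrow$. By Fatou's lemma, $M_t^2-\int_0^t\|\pr_{y(s)}h\|^2ds$ is therefore a submartingale.

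On the other hand, \eqref{coal} gives $M_t-M_s=(y(t)-y(s),\pr_{y(s)}h)$. By separability, \eqref{sub} extends to bounded $\F_s$-measurable $h$, so
\[
\E(M_t-M_s)^2\le(t-s)\,\E\|\pr_{y(s)}h\|^2 .
\]
The function $s\mapsto\E\|\pr_{y(s)}h\|^2$ is monotone by \eqref{coal}. Summing over finer and finer partitions gives $\E M_t^2\le\E\int_0^t\|\pr_{y(s)}h\|^2ds$. So the submartingale has constant mean and is a martingale. This is \eqref{mp}.
\end{proof}

\subsection{The number of clusters}
Let $\{e_k\}$ be the Haar basis of $L_2$. Note that $\sum_k\|\pr_{y(s)}e_k\|^2=N_s$.

\begin{proof}[Proof of Theorem \ref{t:state}(i)]
We use the hitting time comparison of \cite{K17a,K17b}. Let $I\subset(0,1)$ be a compact interval, let $\theta_I=\max_I\theta$, and let $\psi\in\mathcal T$ satisfy $\psi\ge\I_I$. If $S_t$ meets $I$, then $[\gamma(\psi)]_t\ge t/\theta_I$, by \eqref{coal} and Lemma \ref{l:gap}(a). The martingale $\gamma(\psi)$ is a non-negative time-changed Brownian motion, so this event has probability at most $\gamma_0(\psi)\sqrt{\theta_I/t}$. Letting $\psi\downarrow\I_I$, we get
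\[
\p\{S_t\cap I\ne\emptyset\}\le\gamma_0(I)\sqrt{\theta_I/t}.
\]
Sum this over fine partitions of compact subintervals of $(0,1)$, with endpoints that are not atoms of $\gamma_0$. Fatou's lemma gives $\E\#S_t\le J/\sqrt t$. By Doob's inequality,
\[
\E\sum_k\sup_{s\le t}(y(s)-g,e_k)^2\le4\E\int_0^tN_s\,ds<\infty .
\]
Hence $y$ is a continuous $L_2$-valued process.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:state}(ii)]
By symmetry we may assume $\int_0^{1/4}\sqrt u\,\gamma_0(du)=\infty$. For $k\ge2$ let $\psi_k$ be the tent function on $[2^{-k-1},2^{-k+1}]$ with $\|\psi_k'\|=1$. Then $\sum_k\psi_k(u)\ge c\sqrt u$ on $(0,1/4]$. So $\sum_k\gamma_0(\psi_k)$ diverges along the even or along the odd integers. From now on $k$ has that parity, so that $\psi_k\psi_l=0$ for $k\ne l$.

Let $B$ be a Brownian motion and put $v(a,s)=\p\{|B_{t+1-s}|\ge a\}$. This function is decreasing and convex in $a\ge0$, solves $\partial_sv+\frac12\partial_a^2v=0$, and has $v(0,s)=1$. By Lemma \ref{l:gap}(a),(b), every finite product $\prod_kv(\gamma_s(\psi_k),s)$ is a supermartingale on $[0,t]$. Since $1-v(a,0)\ge c_t(a\wedge1)$ with $c_t>0$, for every $k_0$ we obtain
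\[
\p\{\gamma_t(\psi_k)=0\text{ for all }k\ge k_0\}\le\prod_{k\ge k_0}v(\gamma_0(\psi_k),0)=0 .
\]
Thus $N_t=\infty$ a.s., and then $N_s=\infty$ for all $s\le t$.

Now use all indices of the Haar basis. Put $R^m_s=\sum_{k\le m}(y(s),e_k)^2$ and $N^m_s=\sum_{k\le m}\|\pr_{y(s)}e_k\|^2$. The process $R^m$ has drift $N^m$ and bracket rate at most $4R^m$. By It\^o's formula,
\[
\exp\Big\{-\frac{R^m_s}{2(t+1-s)}+\int_0^s\frac{N^m_r\,dr}{2(t+1-r)}\Big\},\qquad s\le t,
\]
is a supermartingale, with mean at most one. On $\{y(t)\in L_2\}$ its value at $s=t$ tends to infinity with $m$. By Fatou's lemma this event is null.
\end{proof}

\section{The transition density of a finite system}\label{s:fin}

\subsection{An exact formula}
Fix a step function $f\in L_2^\uparrow$ and $q\in Q_{n-1}$ with $q\subset S(f)$. Write $\pr_q$ for the projection onto $H_q$, and $\Gamma_i(v)=v(q_i+)-v(q_i-)$.

Let $z$ be the \emph{free process}. It starts at $f$, and on the $n$ blocks it evolves as $n$ independent finite systems, which ignore each other. The finite system $y$ starting at $f$ can be coupled with $z$ so that they agree until some $\Gamma_i(z)$ vanishes.

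Let $\Pi_\sigma$ denote averaging over the clusters of $z(\sigma)$ within the blocks, and let $K_\sigma$ be the number of jumps of $z(\sigma)$ inside the blocks. Decompose $z=b+w$ with $b=\pr_qz$. The construction of finite systems gives the following facts.
\begin{itemize}
\item $b$ is a standard Brownian motion in $H_q$, independent of $w$.
\item $w$ is a martingale with covariance rate $\pi_\sigma=\Pi_\sigma-\pr_q$. This projection has rank $K_\sigma$ and fixes $w(\sigma)$. It is a function of $w(\sigma)$ which is invariant under positive scalings. These properties determine the law of $w$, by L\'evy's theorem between consecutive collisions.
\item The time $\zeta$ at which $w$ is absorbed at $0$ is finite and has no atoms in $(0,\infty)$.
\end{itemize}
For $t>0$ and $x\in H_q^+$ define
\begin{gather*}
W_\sigma=\exp\Big\{-\int_0^\sigma\frac{K_r\,dr}{2(t+r)}\Big\},\qquad Z_i(\sigma)=\Gamma_i(z(\sigma))+\frac{\sigma\Delta_i}{t},\\
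U_t(f,x)=\E\big[W_\infty;\ Z_i(\sigma)>0\text{ for all }i\text{ and all }\sigma\ge0\big],\\
G_t(f,x)=(2\pi t)^{-n/2}e^{-\|x-f\|^2/2t}.
\end{gather*}

\begin{prp}\label{p:exact}
On $H_q^+$, the law of $y(t)$ is $G_t(f,x)U_t(f,x)\,dx$.
\end{prp}

\begin{proof}
For Borel $A\subset H_q^+$,
\[
\p\{y(t)\in A\}=\p\{b(t)\in A,\ \zeta\le t,\ \Gamma_i(z(s))>0\text{ for all }i\text{ and }s\le t\}.
\]
Put $\sigma(s)=st/(t-s)$. The density of $b(t)$ at $x$ is $G_t(\pr_qf,x)$. Given $b(t)=x$, the process $b$ is a Brownian bridge, so on $[0,t)$ it has the law of $(1-\frac st)\big(b(\sigma(s))+\frac{\sigma(s)}{t}x\big)$.

To treat $w$, consider
\[
D_s=\exp\Big\{\frac{\|w(0)\|^2}{2t}-\frac{\|w(s)\|^2}{2(t-s)}+\int_0^s\frac{K_r\,dr}{2(t-r)}\Big\}.
\]
Since $\pi w=w$, It\^o's formula shows that $D$ is the stochastic exponential of $-\int(w,dw)/(t-s)$. It is bounded on $[0,r]$ for each $r<t$.

Under the measure $D_r\,d\p$, the process $w$ acquires the drift $-w/(t-s)$ on $[0,r]$. Hence $\frac{t}{t-s}w(s)$ is a martingale with covariance rate $\sigma'(s)\pi_s$. By scale invariance and uniqueness in law, $w$ is then distributed on $[0,r]$ like $\tilde w(s)=(1-\frac st)w(\sigma(s))$ under $\p$. Also $ds/(t-s)=d\sigma/(t+\sigma)$. Undoing the change of measure, we get for bounded functionals $\Phi$ of the path on $[0,t)$
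\[
\E[\Phi(w);\ \zeta\le r]=e^{-\|w(0)\|^2/2t}\,\E[\Phi(\tilde w)W_\infty;\ \zeta\le\sigma(r)].
\]
Let $r\uparrow t$. The event on the left increases to $\{\zeta\le t\}$ up to a null set, and the event on the right increases to an event of probability one.

Together, the two representations replace $z(s)$ by $(1-\frac st)\big(z(\sigma)+\frac\sigma tx\big)$, whose jump at $q_i$ is $(1-\frac st)Z_i(\sigma)$. Finally, $\|x-\pr_qf\|^2+\|w(0)\|^2=\|x-f\|^2$.
\end{proof}

\subsection{Two upper estimates}

\begin{lem}\label{l:U}
$U_t(f,x)\le\prod_{i=1}^{n-1}\big(2\ell_i\Delta_i\Gamma_i(f)/t\big)$.
\end{lem}

\begin{proof}
Let $a_{ij}$ be the rate of $[Z_i,Z_j]$. The two clusters adjacent to $q_i$ have masses at most $m_i$ and $m_{i+1}$, so $a_{ii}\ge1/\ell_i$. If block $i+1$ is a single cluster, then $a_{i,i+1}=-1/m_{i+1}$. All other off-diagonal entries vanish. For constants $c_i\ge2\ell_i\Delta_i/t$ let
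\begin{equation}\label{Y}
Y_\sigma=\prod_{i=1}^{n-1}\big(1-e^{-c_iZ_i(\sigma)}\big),
\end{equation}
stopped when it first vanishes. Viewing $Y$ as a function of $Z$, its drift is
\begin{equation}\label{drift}
\sum_i\partial_iY\Big(\frac{\Delta_i}{t}-\frac{a_{ii}c_i}{2}\Big)+\sum_{i<j}a_{ij}\,\partial_i\partial_jY\le0 .
\end{equation}
After time $\zeta$, each $Z_i$ is a Brownian motion with positive drift, so $Z_i\to\infty$. Hence $Y_\infty$ is the indicator of the event in the definition of $U_t$. Therefore $U_t\le\E Y_\infty\le Y_0\le\prod_ic_i\Gamma_i(f)$. Take $c_i=2\ell_i\Delta_i/t$.
\end{proof}

The next estimate is needed only for Theorem \ref{t:sharp}. Let $\mu_0$ be regular. On an interval of length $m$, the squared $L_2$-distance from $g$ to the constants is at least $cm^3$. So there is $c_0>0$ such that
\begin{equation}\label{quant}
\|v-g\|\ge c_0/k\quad\text{for every step function $v$ with at most $k$ steps.}
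\end{equation}

\begin{lem}\label{l:U2}
Let $\mu_0$ be regular and $\kappa=t^{-1/3}$. If $n\le\kappa$ and $\|f-g\|\le c_0/(4\kappa)$, then
\[
U_t(f,x)\le e^{-c\kappa}\prod_{i=1}^{n-1}\frac{2\ell_i\big(\Delta_i+\Gamma_i(\pr_qf)\big)\Gamma_i(f)}{t}.
\]
\end{lem}

\begin{proof}
Put $\xi=w-w(0)$ and $L_\sigma=W_\sigma\exp\{\|\xi(\sigma)\|^2/2(t+\sigma)\}$. By It\^o's formula,
\[
\frac{dL}{L}=\frac{(\xi,dw)}{t+\sigma}-\frac{\|\xi\|^2-\|\pi\xi\|^2}{2(t+\sigma)^2}\,d\sigma,\qquad
\frac{d[L,Z_i]}{L}=\frac{\Gamma_i(\pi\xi)}{t+\sigma}\,d\sigma .
\]
Here $\pi\xi=w-\Pi f+\pr_qf$. On each block $w$ is non-decreasing with mean zero, so $\Gamma_i(w)\le0$. Since $f$ is non-decreasing, $\Gamma_i(\Pi f)\ge0$ and $\Gamma_i(\pr_qf)\ge0$. Thus $\Gamma_i(\pi\xi)\le\Gamma_i(\pr_qf)$.

Take $c_i=2\ell_i(\Delta_i+\Gamma_i(\pr_qf))/t$ in \eqref{Y}. The larger $c_i$ absorb the extra bracket terms in \eqref{drift}, so both $Y$ and $LY$ are supermartingales. Next,
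\[
U_t=\E[W_\infty Y_\infty]\le\E[W_tY_t],\qquad W_t=L_t^{1/2}\big(W_te^{-\|\xi(t)\|^2/4t}\big)^{1/2}.
\]
If $K_t\ge\kappa$, then $W_t\le2^{-\kappa/2}$. Otherwise $\xi(t)+f=w(t)+\pr_qf$ has at most $2\kappa$ steps, and \eqref{quant} gives $\|\xi(t)\|\ge c_0/(4\kappa)$. Since $\kappa^{-2}t^{-1}=\kappa$, in both cases
\[
W_t\le e^{-c\kappa}L_t^{1/2}\le e^{-c\kappa}(1+L_t)/2 .
\]
Hence $U_t\le e^{-c\kappa}Y_0$.
\end{proof}

\section{Short time asymptotics}\label{s:short}

Throughout this section $J<\infty$. For $0<s<t$ we have $N_s<\infty$ a.s. Conditioning on $\F_s$ and applying Proposition \ref{p:exact}, we get for Borel $\Phi\ge0$
\begin{equation}\label{markov}
\E\Phi(y(t))=\E\sum_{q\subset S_s}\int_{H_q^+}\Phi(x)\,G_{t-s}(y(s),x)\,U_{t-s}(y(s),x)\,dx .
\end{equation}
The sum includes $q=\emptyset$, which corresponds to $n=1$.

\subsection{The upper bound}\label{ss:up}
Fix $n$. Let $\Phi\ge0$ be supported on functions with $n$ steps, and continuous with compact support in the coordinates $q\in Q_{n-1}$, $x_1<\dots<x_n$. Since $\Gamma_i(y(s))=\gamma_s(\{q_i\})$, Lemma \ref{l:U} and \eqref{markov} give
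\begin{equation}\label{pre}
\E\Phi(y(t))\le\E\int_{Q_{n-1}}\gamma_s^{\otimes(n-1)}(dq)\int_{H_q^+}\Phi(x)G_{t-s}(y(s),x)\prod_i\frac{2\ell_i\Delta_i}{t-s}\,dx .
\end{equation}
As $s\to0$, almost surely $y(s)\to g$ in $L_2$ and $\gamma_s\to\gamma_0$ vaguely. So the inner integral converges uniformly in $q$, and the double integral converges a.s. For $s\le t/2$ it is bounded by a constant times $\sup_{r\le t}\gamma_r(\psi)^{n-1}$ for some $\psi\in\mathcal T$, and this variable is integrable. Passing to the limit, we find that the law of $y(t)$ is dominated by $e^{-\|x-g\|^2/2t}\omega_t(dx)$, where
\[
\omega_t(dx)=(2\pi t)^{-n/2}\prod_{i=1}^{n-1}\frac{2\ell_i\Delta_i}{t}\ \Xi(dx).
\]
This proves that $p_t$ exists and satisfies the upper bound in \eqref{two}.

\begin{lem}\label{l:mass}
For $t\in(0,1]$ and $\kappa=t^{-\alpha}$, we have $\int2^{N(x)}e^{-\kappa\|x\|^2}\omega_t(dx)\le e^{C\kappa}$.
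\end{lem}

\begin{proof}
Use the coordinates $\bar x=(x,1)$ and $\Delta_1,\dots,\Delta_{n-1}$, in which $dx=\prod_j\sqrt{m_j}\,d\bar x\prod_id\Delta_i$. Write $\theta_i=\theta(q_i)$. Let $d_i=m_i$ if $q_i\le1/2$, and $d_i=m_{i+1}$ otherwise. Different $i$ use different blocks, so $\prod_jm_j\le\prod_id_i$. Also $\ell_i\le d_i\le2\theta_i$. Therefore
\begin{equation}\label{om}
2^{N(x)}\omega_t(dx)\le\frac{2\,d\bar x}{\sqrt{2\pi t}}\prod_{i=1}^{n-1}\Big(2t^{-3/2}d_i^{3/2}\Delta_i\,d\Delta_i\,\gamma_0(dq_i)\Big).
\end{equation}
The integral over $\bar x$ against $e^{-\kappa\bar x^2}$ gives the factor $2(2\kappa t)^{-1/2}\le e^{C\kappa}$.

\emph{The case $\alpha=3/4$.} We have
\[
\|x-\bar x\|^2=\sum_{i,j}\Delta_i\Delta_j(q_i\wedge q_j-q_iq_j)\ge\sum_i\theta_i\Delta_i^2 .
\]
Since $\int_0^\infty\Delta e^{-\kappa\theta\Delta^2}d\Delta=(2\kappa\theta)^{-1}$ and $t^{-3/2}=\kappa^2$, the $i$-th factor in \eqref{om} contributes at most $3\kappa\sqrt{\theta_i}\,\gamma_0(dq_i)$. Integrating over $Q_{n-1}$ and summing over $n$ gives at most $e^{3\kappa J}$.

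\emph{The case $\alpha=1/3$.} Now $\gamma_0\le C\lambda$, and we use
\[
\sum_i\theta_i\Delta_i=(x-\bar x,2\,\id-1)\le1+\|x-\bar x\|^2 .
\]
Since $\int_0^\infty\Delta e^{-\kappa\theta\Delta}d\Delta=(\kappa\theta)^{-2}$ and $t^{-3/2}=\kappa^{9/2}$, the $i$-th factor contributes at most $C\kappa^{5/2}d_i^{3/2}\theta_i^{-2}dq_i$. Separate the points on the two sides of $1/2$. The sum over $n$ is then at most $e^\kappa\big(\sum_{k\ge0}(C\kappa^{5/2})^kI_k\big)^2$, where $I_0=1$ and
\[
I_k=\int_{Q_k}\prod_{i=1}^k\frac{(q_i-q_{i-1})^{3/2}}{q_i^2}\,dq=\frac2k\prod_{j=1}^{k-1}\mathrm B\Big(\frac j2,\frac52\Big)\le\frac{C^k}{(k!)^{5/2}} .
\]
The equality follows by integrating $q_1,q_2,\dots$ in turn, and the inequality from $\mathrm B(j/2,5/2)\le Cj^{-5/2}$. Finally,
\[
\sum_k\big((C\kappa)^k/k!\big)^{5/2}\le e^{5C\kappa/2}.\qedhere
\]
\end{proof}

Suppose that $4\kappa t\le1$. From $\|x\|^2\le2\|x-g\|^2+2\|g\|^2$ and Lemma \ref{l:mass} we obtain
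\begin{equation}\label{joint}
\E\big[2^{N_t};\ \|y(t)-g\|\ge r\big]\le\exp\Big\{-r^2\Big(\frac1{2t}-2\kappa\Big)+C\kappa\Big\}.
\end{equation}
This proves \eqref{tail}, because \eqref{tail} is trivial for $4\kappa t>1$ once $C\ge2$.

With $r=0$, \eqref{joint} gives $\p\{N_t>Ct^{-\alpha}\}\le\exp\{-t^{-\alpha}\}$ for small $t$. Apply the Borel--Cantelli lemma along $t=2^{-k}$ and use that $N_t$ is monotone. We find a constant $C_1$ such that the events
\begin{equation}\label{Om}
\Omega_r=\{N_\tau\le C_1\tau^{-\alpha}\text{ for all }\tau\in(0,r]\}
\end{equation}
increase, as $r\downarrow0$, to an event of probability one.

\subsection{The lower bound}
In the notation of Section \ref{s:fin}, put
\[
V_r(f,x)=\E\Big[\exp\Big\{-\int_0^\infty\frac{K_\sigma\,d\sigma}{2(r+\sigma)}\Big\};\ \Gamma_i(z(\sigma))+\sigma\Delta_i>0\text{ for all }i,\sigma\Big].
\]
This number is positive. Indeed, the exponential is positive because $\zeta<\infty$. The processes $\Gamma_i(z(\sigma))+\sigma\Delta_i$ are continuous, positive at $0$, and tend to infinity. So, for large $M$, the event has positive probability when $z$ is replaced by $z+M(\sigma\wedge1)x$. By the Cameron--Martin theorem applied to $b$, this process has a law equivalent to that of $z$.

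Let $t\le1$ and $0<s<r\wedge(t/4)$. Given $\F_s$ and $q\subset S_s$, couple $y(s+\cdot)$ with the free process starting at $y(s)$. On $\Omega_r\cap\{q\subset S_r\}$ the two agree during $[0,r-s]$, and all $\Gamma_i(z)$ are positive there. On this event the weight in $U_{t-s}$ accumulated during $[0,r-s]$ is at least
\[
\exp\Big\{-\int_s^r\frac{N_\tau\,d\tau}{2(t-2s+\tau)}\Big\}\ge\exp\Big\{-C_1\int_0^\infty\frac{\tau^{-\alpha}d\tau}{t+\tau}\Big\}\ge e^{-5C_1t^{-\alpha}} .
\]
Now use the Markov property of the free process at time $r-s$. Since $t-s\le1$ and $(t-s)+(r-s)\ge r$, the remaining part contributes at least $V_r(y(r),x)$. Thus
\[
U_{t-s}(y(s),x)\ge e^{-5C_1t^{-\alpha}}\,\E\big[V_r(y(r),x);\ \Omega_r,\ q\subset S_r\,\big|\,\F_s\big].
\]
Insert this into \eqref{markov}, use $S_r\subset S_s$, and let $s\to0$. By Fatou's lemma, for every Borel set $A$,
\begin{equation}\label{low}
\p\{y(t)\in A\}\ge e^{-5C_1t^{-\alpha}}\int_A(2\pi)^{-N(x)/2}e^{-\|x-g\|^2/2t}\,\Theta_r(dx),
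\end{equation}
where the measure
\[
\Theta_r(A)=\E\Big[\I_{\Omega_r}\sum_{q\subset S_r}\int_{A\cap H_q^+}V_r(y(r),x)\,dx\Big]
\]
does not depend on $t$. Inequality \eqref{low} also holds with $\Theta=\sum_{k\ge1}2^{-k}\Theta_{1/k}$ in place of $\Theta_r$. In particular $\Theta$ is $\sigma$-finite, and $\Theta\ll\Xi$ by Section \ref{ss:up}.

We claim that also $\Xi\ll\Theta$. Let $\Theta(A)=0$, fix $n$, and let $B$ be the set of $q\in Q_{n-1}$ for which $A\cap H_q^+$ has positive volume. Since $V_r>0$, almost surely on $\Omega_{1/k}$ no $q\in B$ is contained in $S_{1/k}$. Both $\Omega_{1/k}$ and $S_{1/k}$ increase with $k$, and $\p(\Omega_{1/k})\to1$. So almost surely no $q\in B$ is contained in any $S_{1/k}$. Hence $\E\gamma_{1/k}^{\otimes(n-1)}(B)=0$ for all $k$, and Lemma \ref{l:gap}(c) gives $\gamma_0^{\otimes(n-1)}(B)=0$. As $n$ is arbitrary, $\Xi(A)=0$.

The lower bound in \eqref{two} now follows from \eqref{low}, with $\vartheta=(2\pi)^{-N/2}d\Theta/d\Xi$. Theorem \ref{t:kernel} is proved.

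\subsection{Proof of Theorem \ref{t:var} and Corollary \ref{c:open}}
If $\Xi(A)=0$, the probability vanishes. Otherwise let $d=\essinf_A\dW(\mu_0,\cdot)$. Since the law of $\mu_t$ is absolutely continuous with respect to $\Xi$,
\[
\p\{\mu_t\in A\}\le\p\{\dW(\mu_0,\mu_t)\ge d\},
\]
and \eqref{tail} gives the upper bound. For $\delta>0$ the set $A_\delta=\{\nu\in A:\dW(\mu_0,\nu)\le d+\delta\}$ has positive measure. By \eqref{two},
\[
\p\{\mu_t\in A\}\ge\exp\Big\{-\frac{(d+\delta)^2}{2t}-Ct^{-\alpha}\Big\}\int_{A_\delta}\vartheta\,d\Xi .
\]
Let $t\to0$ and then $\delta\to0$. This proves the theorem.

For the corollary it suffices to show that the support of $\Xi$ is $\Pp_2^{\mu_0}$. This closed set carries $\Xi$. Every $f$ in it is an $L_2$-limit of step functions $\phi\circ f$, with $\phi$ non-decreasing and finitely valued. The jumps of $\phi\circ f$ lie in $S(g)$, the support of $\gamma_0$. So every neighbourhood of $\phi\circ f$ has positive $\Xi$-measure. \qed

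\subsection{Proof of Theorem \ref{t:sharp}}
The first and the last inequality follow from Theorem \ref{t:kernel}.

For the second, let $n\le t^{-1/3}$ and repeat the argument of \eqref{pre}. On the event $\{\|y(s)-g\|\le c_0(t-s)^{1/3}/4\}$ use Lemma \ref{l:U2}, and on its complement use Lemma \ref{l:U}. By dominated convergence the complement contributes nothing as $s\to0$. Hence, $\Xi$-a.e.\ on $\{N(x)\le t^{-1/3}\}$,
\[
p_t(x)\le e^{-ct^{-1/3}}G_t(g,x)\prod_{i=1}^{n-1}\frac{2\ell_i\big(\Delta_i+\Gamma_i(\pr_qg)\big)}{t}.
\]
For fixed $x$ and small $t$, the powers of $t$ are absorbed by halving $c$. Truncate $p_t$ on a null set at this bound and at the lower bound in \eqref{two}. This gives the required versions.

For the third inequality let $\beta_t=(y(t)-g,1)$. Apply the decomposition $z=b+w$ with $q=\emptyset$ after time $s$. It shows that $\beta_t-\beta_s$ is independent of $N_t$. Letting $s\to0$, we see that $\beta_t$ is centred Gaussian with variance $t$ and independent of $N_t$. By \eqref{quant},
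\[
\|y(t)-g\|^2=\beta_t^2+\|y(t)-\beta_t-g\|^2\ge\beta_t^2+c_0^2/N_t^2 .
\]
By \eqref{Om}, $\p\{N_t\le C_1t^{-1/3}\}\ge1/2$ for small $t$. Therefore
\[
\p\{\|y(t)-g\|\ge r\}\ge\tfrac12\,\p\big\{\beta_t^2\ge r^2-(c_0/C_1)^2t^{2/3}\big\},
\]
and the Gaussian tail asymptotics finish the proof. \qed

\section{Large deviation principle}\label{s:ldp}

We prove Theorem \ref{t:ldp}; here $J$ may be infinite. Let $1\le p<2$. The family $\{y^\eps\}$ is exponentially tight by Lemma \ref{l:comp}. So it suffices to prove that $\Ii$ is lower semicontinuous, together with the upper bound for compact sets and the lower bound for open sets \cite[Lemma 1.2.18]{DZ}.

\subsection{The upper bound}
We argue as in \cite{KR}. By \eqref{coal}, $y^\eps$ lies in the closed set $\mathcal C$ of paths with $\varphi(0)=g$ and $S(\varphi(t))\subset S(g)$ for all $t$. For a partition $(t_j)$ of $[0,T]$ and $h_j\in L_\infty$, the functional
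\[
\Lambda(\varphi)=\sum_j\Big[(\varphi(t_j)-\varphi(t_{j-1}),h_j)-\tfrac12(t_j-t_{j-1})\|h_j\|^2\Big]
\]
is continuous, and $\E e^{\Lambda(y^\eps)/\eps}\le1$ by \eqref{mp}. The supremum of all these functionals is
\[
\sup_{(t_j)}\sum_j\frac{\|\varphi(t_j)-\varphi(t_{j-1})\|^2}{2(t_j-t_{j-1})},
\]
which equals $\Ii$ on $\mathcal C$. Thus $\Ii$ is lower semicontinuous. Chebyshev's inequality on small balls and a finite covering give the upper bound for compact sets.

\subsection{The lower bound}
As in \cite{DG}, we tilt by a velocity field that depends on the position. Such a drift is left unchanged by $\pr_y$.

Call a map $X:\R\to\R$ \emph{admissible} if it is increasing and bi-Lipschitz and $X-\id$ is bounded. The functions $X\circ g$ with $X$ admissible are dense in $\Pp_2^{\mu_0}$. Indeed, step functions with jumps in $S(g)$ are dense. For $u\in S(g)$, the function $\I_{(u,1)}$ is a.e.\ the indicator of a half-line composed with $g$. Hence the functions $\phi\circ g$ are dense, with $\phi$ bounded, non-decreasing and Lipschitz. Now take
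\[
X(a)=\phi(a)+a-(1-\delta)\big((a\wedge R)\vee(-R)\big)
\]
with $R$ large and then $\delta$ small.

Polygonal interpolation does not increase $\Ii$. So it suffices to consider an open set $O$ containing a path $\varphi(t)=X_t\circ g$, where $X_0=\id$ and $t\mapsto X_t$ is polygonal with admissible vertices. The field $v_t=\dot X_t\circ X_t^{-1}$ is bounded and Lipschitz, uniformly in $t$. By Gronwall's lemma, $\varphi$ is the only solution in $C([0,T],L_p)$ of
\begin{equation}\label{ode}
\varphi(t)=g+\int_0^tv_s\circ\varphi(s)\,ds .
\end{equation}
Define $\Q_\eps$ by
\[
\frac{d\Q_\eps}{d\p}=\exp\Big\{\frac1\eps\int_0^T(v_s\circ y^\eps(s),dy^\eps(s))-\frac1{2\eps}\int_0^T\|v_s\circ y^\eps(s)\|^2ds\Big\}.
\]
The integral is constructed as in \cite[Section 3.1]{KR}, using the Haar basis; that construction needs only \eqref{mp}. The density has second moment at most $\exp\{T\|v\|_\infty^2/\eps\}$. By the Cauchy--Schwarz inequality and Lemma \ref{l:comp}, the laws of $y^\eps$ under $\Q_\eps$ are tight.

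By Girsanov's theorem, for $h\in L_\infty$ the process
\[
\Big(y^\eps(t)-g-\int_0^tv_s\circ y^\eps(s)\,ds,\ h\Big)
\]
is a $\Q_\eps$-martingale with bracket at most $\eps T\|h\|^2$. So every limit law is concentrated on solutions of \eqref{ode}, and $y^\eps\to\varphi$ in $\Q_\eps$-probability. Consequently $\Q_\eps\{y^\eps\in O\}\to1$, and the relative entropy satisfies
\[
\eps H(\Q_\eps|\p)=\tfrac12\E_{\Q_\eps}\int_0^T\|v_s\circ y^\eps(s)\|^2ds\to\Ii(\varphi).
\]
The entropy inequality $\ln\p(E)\ge-(H(\Q_\eps|\p)+\ln2)/\Q_\eps(E)$ now gives
\[
\varliminf_{\eps\to0}\eps\ln\p\{y^\eps\in O\}\ge-\Ii(\varphi).
\]

\subsection{Failure for $p=2$}
Let $g=\id$ and $h_k=2^{k/2}\I_{(1-2^{-k},1)}$. The set $O_k=\{\varphi:(\varphi(T)-\id,h_k)>1\}$ is open in $C([0,T],L_1^\uparrow)$. It contains the path $\id+2th_k/T$, for which $\Ii=2/T$. By the lower bound there are $\eps_k\downarrow0$ with $\p\{y^{\eps_k}\in O_k\}\ge2e^{-3/(T\eps_k)}$.

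Since $(y^\eps,1)$ is a Brownian motion, $\Ii(y^\eps)=\infty$ a.s. By inner regularity, there are compact subsets $F_k$ of $C([0,T],L_2^\uparrow)$ with
\[
F_k\subset O_k\cap\{\Ii=\infty\},\qquad\p\{y^{\eps_k}\in F_k\}\ge e^{-3/(T\eps_k)} .
\]
As $h_k\to0$ weakly in $L_2$, a convergent sequence of paths meets only finitely many $O_k$. Hence $F_*=\bigcup_kF_k$ is closed. We have $\inf_{F_*}\Ii=\infty$, whereas $\varlimsup_{\eps\to0}\eps\ln\p\{y^\eps\in F_*\}\ge-3/T$. \qed

\appendix
\section{A compactness lemma}

The control of the endpoints by block averages in the following proof comes from \cite[Section 4.1]{KR}.

\begin{lem}\label{l:comp}
Let $1\le p<2$ and $a,R,T>0$. There is a compact set $\mathcal K\subset C([0,T],L_p^\uparrow)$ such that $\p\{y^\eps\notin\mathcal K\}\le e^{-a/\eps}$ for all $\eps\in(0,1]$ and all flows with $\|g\|\le R$.
\end{lem}

\begin{proof}
For a dyadic interval $I$ of length $2^{-k}$, $k\ge1$, let $h_I=2^{k/2}\I_I$. Let $\mathcal K$ consist of the paths $\varphi$ with $\|\varphi(0)\|\le R$ such that, for each such $I$, the $\frac14$-H\"older seminorm of $(\varphi(\cdot),h_I)$ is at most $Mk$.

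By \eqref{mp}, the process $(y^\eps-g,h_I)$ is $\sqrt\eps$ times a Brownian motion run with a $1$-Lipschitz clock. The H\"older seminorm of Brownian motion has Gaussian tails. So, with constants depending on $T$,
\[
\p\{y^\eps\notin\mathcal K\}\le\sum_{k\ge1}2^kC_Te^{-c_TM^2k^2/\eps}\le e^{-a/\eps}
\]
when $M$ is large.

Let $\varphi\in\mathcal K$. On $(2^{-k},1-2^{-k})$, the monotone function $\varphi(t)$ lies between its means over the two extreme dyadic intervals of length $2^{-k}$. Hence $|\varphi(t)|\le2^{k/2}(R+MkT^{1/4})$ there. This gives an envelope in $L_p$, because $p<2$. By Helly's theorem and dominated convergence, all values $\varphi(t)$ lie in one compact subset of $L_p^\uparrow$. On that subset the functionals $(\cdot,h_I)$ generate the topology, so $\mathcal K$ is equicontinuous. It is also closed, and hence compact by the Arzel\`a--Ascoli theorem.
\end{proof}

\end{document}
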